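\documentclass[aps,prl,floatfix,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exact stability limits for the nonlinear dynamics of a spin-orbit-coupled Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interactions produce loops in the dispersion relation of a spin-orbit-coupled Bose-Einstein condensate. The associated Landau-Zener tunneling and Zitterbewegung have been described by a nonlinear two-level model. In this paper, we determine analytically when this dynamics is stable in the full Gross-Pitaevskii equation. For arbitrary repulsive interactions, we reduce the stability of the lower branch at all wavelengths to one explicit inequality, and we prove that the entire upper branch and every loop edge are unstable. A slowly accelerated condensate therefore always loses stability before it reaches the loop edge. We also prove that the Zitterbewegung is unstable at every amplitude for spin-independent interactions, and for generic parameters otherwise.
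\end{abstract}

\maketitle

Raman dressing gives an atomic Bose-Einstein condensate (BEC) two spin-orbit-coupled bands~\cite{Lin}, and experiments have used these bands to observe the Zitterbewegung~\cite{Qu} and Landau-Zener tunneling~\cite{Olson}. Zhang, Gui and Chen~\cite{ZGC} included interactions in both problems by means of the nonlinear two-level model~\cite{Wu,Liu}. They found that a weak force carries the atoms along the nonlinear dispersion up to the edge of a loop, where they tunnel. They also found that a quench starts a periodic oscillation whose frequency is not a difference of nonlinear levels, except for equal nonlinear coefficients, where the motion is that of a single particle. The tunneling scenario has since been extended to spin-1 condensates~\cite{Gui}, nonlinear couplings~\cite{Wang} and noisy sweeps~\cite{Cao}. Such few-level descriptions keep all atoms at one quasimomentum, whereas in an extended condensate pairs of atoms can scatter out of it. Instabilities of this kind are known for particular states and wavelengths, but to our knowledge there is no analytic criterion that covers the whole nonlinear dispersion.

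In this work, we derive such a criterion and apply it to both kinds of dynamics. It replaces the loop edge by an earlier, exactly specified limit of adiabatic motion. For the lower-branch sweep of Ref.~\cite{ZGC}, this limit is the center of the loop, so the whole loop is unstable. We find the condition under which part of a loop can be stabilized, and we show that instability can begin while the effective mass is still positive. We next study the quench and prove that the uniform oscillation is unstable even when the two-level model is exactly linear. All results concern the mean-field equation linearized about a spatially uniform solution.

In the units of Ref.~\cite{ZGC}, the spinor $\Psi=(\Psi_1,\Psi_2)^\top$ satisfies the Gross-Pitaevskii (GP) equation
\begin{equation}
i\partial_t\Psi=\Big(-\frac{\partial_x^2}{2}-i\gamma\sigma_z\partial_x+\frac{\delta}{2}\sigma_z+\frac{\Omega}{2}\sigma_x+H_{\rm non}\Big)\Psi,
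\label{GP}
\end{equation}
where $H_{\rm non}$ is diagonal with entries $\sum_jg_{ij}|\Psi_j|^2$ and $\delta$ is the detuning. The spin-orbit coupling strength $\gamma$ and the Rabi frequency $\Omega$ are positive. The coefficients $g_{11}$, $g_{22}$ and $g_{12}=g_{21}$ are nonnegative and not all zero. We do not require $g_{11}=g_{22}$.

For a uniform solution $\Psi=e^{ikx}\Phi(t)$ with $\Phi^\dagger\Phi=1$, we have $i\dot\Phi=H\Phi$ up to an overall phase, with
\begin{equation}
H=\tfrac12(b+cs_z)\sigma_z+\tfrac12\Omega\sigma_x .
\label{NTL}
\end{equation}
Here $b=2\gamma k+\delta+(g_{11}-g_{22})/2$, $c=(g_{11}+g_{22})/2-g_{12}$ and $\bm s=\Phi^\dagger\bm\sigma\Phi$. Equivalently, $\dot{\bm s}=\nabla h\times\bm s$ with $h=bs_z+cs_z^2/2+\Omega s_x$. The stationary states are $\Phi=(\cos\frac\theta2,\sin\frac\theta2)^\top$ with $H\Phi=-\frac12\Delta\Phi$, where
\begin{equation}
\Delta\sin\theta=-\Omega,\qquad b=-(\Delta+c)\cos\theta .
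\label{band}
\end{equation}
These equations parametrize the nonlinear dispersion by $\theta$. The lower branch has $\Delta>0$ and the upper branch has $\Delta<0$, each including its loop if there is one. We define
\begin{equation}
\Lambda=\Delta+c\sin^2\theta=\sin\theta\,\frac{db}{d\theta}.
\label{Lambda}
\end{equation}
Loops exist for $|c|>\Omega$. Their edges, and the cusp at $|c|=\Omega$, are the points with $\Lambda=0$. States with $\Delta\Lambda>0$ are nondegenerate extrema of $h$, and those with $\Delta\Lambda<0$ are saddles.

To test stability, we add $Ue^{i(qx-\omega t)}+V^*e^{-i(qx-\omega^*t)}$ to the stationary spinor. It suffices to take $q>0$. With $\epsilon=q^2/2$, $p=\gamma q$, $\nu=\omega-kq$, $u=U+V$ and $v=U-V$, the Bogoliubov-de Gennes (BdG) equations are
\begin{equation}
\nu\begin{pmatrix}u\\ v\end{pmatrix}=
\begin{pmatrix}p\sigma_z&K\\ K+M&p\sigma_z\end{pmatrix}
\begin{pmatrix}u\\ v\end{pmatrix},
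\label{BdG}
\end{equation}
where $K=\epsilon+\Delta\Phi_\perp\Phi_\perp^\top$, $\Phi_\perp=(-\Phi_2,\Phi_1)^\top$ and $M_{ij}=2g_{ij}\Phi_i\Phi_j$. We call a state stable if every $\nu$ is real for every $q$. We write $G_0=\Phi^\top M\Phi>0$ and $G_1=\Phi_\perp^\top M\Phi$, and note that $\Phi_\perp^\top M\Phi_\perp=c\sin^2\theta$. We then set
\begin{equation}
W(\alpha)=G_0\cos^2\alpha+G_1\sin2\alpha+\Lambda\sin^2\alpha .
\end{equation}
For $g_{11}=g_{22}=g$, this is $W=(g+g_{12})\cos^2\alpha+c\cos^2(\theta+\alpha)+\Delta\sin^2\alpha$.

The nonlinear dispersion has the following properties.

(i) A state of the lower branch is stable if, for all angles $\alpha$,
\begin{equation}
W(\alpha)\ge\Big[\sqrt2\,\gamma|\sin(\theta+2\alpha)|-\sqrt\Delta\,|\cos\alpha|\Big]_+^2,
\label{C}
\end{equation}
where $[y]_+=\max(y,0)$. Otherwise it is unstable, except possibly at a single value of $\gamma$ for given $\theta$, $\Delta$ and $g_{ij}$. There is no exception if all $g_{ij}$ are equal, if $g_{11}=g_{22}=0$, or if
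\begin{equation}
\Lambda>2\gamma^2\sin^2\theta,\qquad G_0\Lambda>G_1^2 .
\label{positive}
\end{equation}
There is also no exception if the condensate is extended in two or three dimensions.

(ii) Every loop edge and every cusp is unstable, together with a neighborhood of it on the dispersion curve.

(iii) Every state of the upper branch is unstable.

Several parts of this picture have been seen before. The closest work is that of Ozawa, Pitaevskii and Stringari~\cite{Ozawa}, who showed for equal $g_{ij}$ that the sound velocity becomes complex where the effective mass is negative. Related instabilities occur in optical lattices~\cite{WuLattice} and with Rashba coupling~\cite{Zhu,Zhai}. For Raman coupling, the modulational instability of the population-balanced state has been analyzed in detail~\cite{Bhat,Mithun,Ding}; there the characteristic polynomial of Eq.~(\ref{BdG}) is biquadratic for $g_{11}=g_{22}$. Collisional decay of excited dressed states has been measured~\cite{LongZhang}, and the phase-matched four-wave mixing processes of the linear bands have been classified~\cite{Hung}. Statements (i)--(iii) hold at all quasimomenta, wavelengths and interaction strengths. For $\Lambda>0$, Eq.~(\ref{positive}) says that the effective mass and the compressibility are positive, and we show below that this does not imply stability.

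In order to derive these statements, we eliminate $v$. Whenever $D=\det K=\epsilon(\epsilon+\Delta)$ is nonzero, the frequencies are the four roots of $\det Q=0$, where
\begin{equation}
Q(\nu)=(\nu-p\sigma_z)K^{-1}(\nu-p\sigma_z)-K-M .
\label{Q}
\end{equation}
In the basis $(\Phi,\Phi_\perp)$, and with $\nu_\pm=\nu\pm p\cos\theta$, the entries of this symmetric matrix are
\begin{align}
Q_{00}&=\frac{\nu_-^2}{\epsilon}+\frac{p^2\sin^2\theta}{\epsilon+\Delta}-\epsilon-G_0,\nonumber\\
Q_{\perp\perp}&=\frac{\nu_+^2}{\epsilon+\Delta}+2\gamma^2\sin^2\theta-\epsilon-\Lambda,\label{Qband}\\
Q_{0\perp}&=p\sin\theta\Big(\frac{\nu_-}{\epsilon}+\frac{\nu_+}{\epsilon+\Delta}\Big)-G_1 .\nonumber
\end{align}

We first consider $\epsilon>\max(0,-\Delta)$, where $K$ is positive definite, and use a minimax argument of the kind introduced by Duffin for overdamped oscillators~\cite{Duffin}. Let $f(\epsilon)$ be the minimum over real $\nu$ of the larger eigenvalue of $Q(\nu)$, attained at $\nu_*$. If $f\le0$, all four frequencies are real. Indeed, a frequency with null vector $u$ is a root of the real quadratic $u^\dagger Q(\nu)u$, which has a positive leading coefficient and is nonpositive at $\nu_*$.

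The function $f$ can be calculated. For any real unit vector $w$, we have $\min_\nu w^\top Qw\le f$. Equality holds if $Q(\nu_*)w=fw$ and $w^\top Q'(\nu_*)w=0$, because $w^\top Qw$ is convex in $\nu$. Such a $w$ exists. If $f$ is a simple eigenvalue, it is the eigenvector. If $Q(\nu_*)$ is a multiple of the identity, then $Q'(\nu_*)$ cannot be definite at a minimum, so its quadratic form vanishes on some real $w$.

Now put $w=\Phi\cos\alpha+\Phi_\perp\sin\alpha$. The minimum over $\nu$ of the first term of $w^\top Qw$ is $p^2$ times the Gram determinant of $w$ and $\sigma_zw$ in the metric $K^{-1}$, divided by $w^\top K^{-1}w$. These two quantities are $\sin^2(\theta+2\alpha)/D$ and $(\epsilon+\Delta\cos^2\alpha)/D$. Hence
\begin{equation}
f(\epsilon)=\max_\alpha\Big[\frac{2\gamma^2\epsilon\sin^2(\theta+2\alpha)}{\epsilon+\Delta\cos^2\alpha}-\epsilon-W(\alpha)\Big].
\label{f}
\end{equation}
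For $A,B\ge0$, the supremum of $A\epsilon/(\epsilon+B)-\epsilon$ over $\epsilon>0$ is $[\sqrt A-\sqrt B]_+^2$. On the lower branch, Eq.~(\ref{C}) is therefore equivalent to $f\le0$ for all $\epsilon$, and it implies stability.

For the converse, suppose that $f>0$ somewhere. Since $f\to-\infty$ at large $\epsilon$, the set $\{f>0\}$ has a boundary point $\epsilon_*>\max(0,-\Delta)$. At any such point the larger eigenvalue of $Q(\nu_*)$ is zero. Assume that the other eigenvalue is negative, and take a nearby $\epsilon$ with $f>0$. For real $\nu$ near $\nu_*$, the eigenvalues of $Q$ then have opposite signs, so $\det Q\ne0$. By continuity $\det Q$ still has a root near $\nu_*$, and this root must be nonreal. A stable state must thus have $Q(\nu_*)=0$, as a matrix, at every such boundary point.

We call a real pair $(\epsilon,\nu)$ with $\epsilon>0$, $D\ne0$ and $Q=0$ a crossing. In the bare spin basis $K_{12}=\Omega/2$ and $K_{12}+M_{12}=\rho K_{12}$, where $\rho=1-2g_{12}/\Delta$. A crossing therefore requires
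\begin{align}
(\nu-p)^2K_{22}&=D(K_{11}+M_{11}),\nonumber\\
(\nu+p)^2K_{11}&=D(K_{22}+M_{22}),\label{cross}\\
p^2-\nu^2&=\rho D.\nonumber
\end{align}
Multiplying the first two equations and using the third gives
\begin{equation}
(K_{11}+M_{11})(K_{22}+M_{22})=\rho^2K_{11}K_{22},
\label{compat}
\end{equation}
which contains neither $\nu$ nor $\gamma$.

On the lower branch, $(1+M_{11}/K_{11})(1+M_{22}/K_{22})$ decreases strictly with $\epsilon$ unless $g_{11}=g_{22}=0$. Apart from that case, Eq.~(\ref{compat}) has at most one positive root. Equations~(\ref{cross}) then fix $8\gamma^2\epsilon=(\nu-p)^2+(\nu+p)^2+2(p^2-\nu^2)$, which leaves at most one exceptional $\gamma$.

If Eq.~(\ref{positive}) holds, then $W>0$ for all $\alpha$ and $W(\pi/2)>2\gamma^2\sin^2\theta$. Equation~(\ref{f}) then gives $f<0$ at small $\epsilon$. A nonempty set $\{f>0\}$ now has at least two positive boundary points, and they cannot both be crossings. If all $g_{ij}$ are equal, then $G_1=0$ and $\Lambda=\Delta$. In this case $Q_{0\perp}=0$ implies $\epsilon Q_{\perp\perp}-(\epsilon+\Delta)Q_{00}=(\epsilon+\Delta)G_0\ne0$, so there are no crossings.

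To treat $g_{11}=g_{22}=0$, we first show that for any coefficients
\begin{equation}
\Delta\ge\max(g_{12},\,\Omega+\gamma^2)
\label{simple}
\end{equation}
implies Eq.~(\ref{C}). Let $\beta=\theta+2\alpha$. Dropping the diagonal of $M$ gives $W\ge\Delta\sin^2\alpha+g_{12}\sin\theta\sin\beta$. Since $\sin\theta\sin\beta=\sin^2(\theta+\alpha)-\sin^2\alpha$, it follows that $W\ge\Delta\min\{\sin^2\alpha,\sin^2(\theta+\alpha)\}$. Moreover,
\begin{align*}
(|\sin\alpha|+|\cos\alpha|)^2&=1+|\sin(\beta-\theta)|,\\
(|\sin(\theta+\alpha)|+|\cos\alpha|)^2&=1+\sin\theta\sin\beta\\
&\quad+|\sin\theta+\sin\beta| .
\end{align*}
Both right sides are at least $(1-|\sin\theta|)(1+|\sin\beta|)\ge2(1-\Omega/\Delta)\sin^2\beta$. Thus $\sqrt W+\sqrt\Delta|\cos\alpha|\ge\sqrt2\gamma|\sin\beta|$, as required.

For $g_{11}=g_{22}=0$, Eq.~(\ref{compat}) permits crossings on the lower branch only at $\Delta=g_{12}$. There $K+M=\sigma_zK\sigma_z$, and the combinations $u\pm\sigma_zv$ split Eq.~(\ref{BdG}) into the blocks $(p\pm K)\sigma_z$. Their discriminants are $(q^2\pm2\gamma q+\Delta)^2-\Omega^2$. If Eq.~(\ref{C}) fails, Eq.~(\ref{simple}) forces $\Delta-\gamma^2<\Omega$, and one discriminant is negative for some $q$.

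Finally, in higher dimensions an oblique wave vector $\bm q$ only replaces $\gamma$ by $\gamma q_x/|\bm q|$ in Eq.~(\ref{BdG}). If Eq.~(\ref{C}) holds, it holds for all smaller $\gamma$. If it fails, it fails for an interval of smaller values, of which at most one is exceptional. This proves (i).

For (ii), we substitute $\nu=q(\gamma\cos\theta+y)$ in Eq.~(\ref{Qband}). Then $\det Q$ is a quartic in $y$ with leading coefficient $4\epsilon/(\epsilon+\Delta)$. Up to $O(\epsilon)$ in each coefficient, it equals
\begin{equation}
-2\Lambda y^2+4\gamma G_1y\sin\theta+G_0(\Lambda-2\gamma^2\sin^2\theta)-G_1^2 .
\label{long}
\end{equation}
At $\Lambda=0$ the coefficients of $y^3$ and $y^2$ are $O(\epsilon)$, so the sum of the squared roots stays bounded as $\epsilon\to0$. If the roots were real, they would be bounded, and every coefficient would be $O(\epsilon)$. This is impossible, because the constant term tends to $-2\gamma^2G_0\sin^2\theta-G_1^2<0$. A nonreal frequency persists under small changes of the state, which proves (ii). When $G_1\ne0$, the three large roots follow from balancing the quartic and linear terms. The growth rate at the edge is then
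\begin{equation}
{\rm Im}\,\omega\simeq\frac{\sqrt3}{2}\,|2\gamma\Omega G_1q|^{1/3},\qquad q\to0,
\end{equation}
in contrast to the linear law of a complex sound velocity.

For (iii), we note that the frequencies at $q=0$ are $0,0,\pm\sqrt{\Delta\Lambda}$. States with $\Delta\Lambda<0$ are thus unstable at small $q$. In view of (ii), only $\Delta<0$ with $\Lambda<0$ remains. We show that a stable state of this kind needs three crossings, while at most two can exist.

The term $\alpha=0$ in Eq.~(\ref{f}) diverges to $+\infty$ as $\epsilon$ decreases to $|\Delta|$. Stability therefore requires one crossing with $\epsilon>|\Delta|$. For $0<\epsilon<|\Delta|$, we follow the largest frequency, which is continuous in $\epsilon$. Along it, Eq.~(\ref{Qband}) gives $Q_{00}\to+\infty$ as $\epsilon\to0$, since $\nu\to\sqrt{\Delta\Lambda}$. It also gives $Q_{00}\to-\infty$ as $\epsilon\to|\Delta|$, since $\nu$ stays bounded. The trace of a singular real symmetric $2\times2$ matrix has the sign of any nonzero diagonal entry. Hence ${\rm tr}\,Q$ vanishes somewhere, and there $Q=0$. The same holds for the smallest frequency. The four frequencies sum to zero, so these two crossings could coincide only at $\nu=0$. The last of Eqs.~(\ref{cross}) excludes this, because $\rho\ge1$ and $D<0$.

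On the other hand, Eq.~(\ref{compat}) has degree at most two in $\epsilon$. It is not an identity, since its quadratic coefficient $1-\rho^2$ vanishes only for $g_{12}=0$, and then its linear coefficient is $M_{11}+M_{22}>0$. At each root, Eqs.~(\ref{cross}) fix $\nu^2$ and then $\nu$, unless $K_{11}=K_{22}=0$. In that case a crossing requires $M_{11}=M_{22}=0$, so Eq.~(\ref{compat}) has no other root, and only the sign of $\nu$ is free. There are never more than two crossings, which proves (iii).

We now apply these results to a weak force, $k(t)=k_{\rm ini}+Ft$. By (ii), a path to a loop edge along which $\Delta\Lambda>0$ contains an unstable interval of $k$ before the edge. The atoms spend a time of order $1/F$ in this interval, and some solutions of the linearized GP equation are amplified by at least
\begin{equation}
C\exp(\kappa/F),
\label{gain}
\end{equation}
where $C,\kappa>0$ do not depend on the small force $F>0$.

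To verify Eq.~(\ref{gain}), we first recall why the uniform solution follows the band on a compact interval with $\Delta\Lambda>0$~\cite{LiuAd}. In the frame that rotates with the stationary Bloch vector, the motion is generated by $h-h_*-\dot\theta s_y$, where $h_*$ is the stationary value. At a small distance $r$ from the stationary point, $|h-h_*|$ is comparable to $r^2$, and the generator changes at a rate $O(Fr^2+F^2r)$. For a solution that starts on the band, Gronwall's inequality gives $r=O(F)$ over times $O(1/F)$.

After the overall phase is removed, the perturbation $X=(U,V)$ therefore obeys $\dot X=L(t)X$. On a short fixed interval of $k$, $L(t)$ is close to a constant unstable matrix $L_0$. Choose $\Gamma>0$ below the largest real part of the eigenvalues of $L_0$ and different from all these real parts. Solving the Lyapunov equation on the two spectral subspaces gives a Hermitian $S$, with a positive eigenvalue, such that $S(L_0-\Gamma)+(L_0-\Gamma)^\dagger S>0$. This inequality persists for $L(t)$, so that
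\begin{equation}
\frac{d}{dt}X^\dagger SX\ge2\Gamma X^\dagger SX .
\label{cone}
\end{equation}
Any initial vector with $X^\dagger SX>0$ then yields Eq.~(\ref{gain}).

For a loop in the lower branch, $c<-\Omega$, the limit of adiabatic motion can be made explicit. The atoms enter the loop at $b=0$, where $|\sin\theta|=\Omega/|c|$, and would reach its edge at $|\sin\theta|^3=\Omega/|c|$. Setting $\alpha=\pi/2$ in Eq.~(\ref{C}) gives instead
\begin{equation}
|\sin\theta|^3\le\frac{\Omega}{|c|+2\gamma^2}.
\label{limit}
\end{equation}
This bound is sharp. Adding a constant $\bar g$ to all $g_{ij}$ leaves the two-level model unchanged and adds $2\bar g\cos^2\alpha$ to $W$. Hence every state that satisfies Eq.~(\ref{limit}) strictly also satisfies Eq.~(\ref{C}) for large $\bar g$. An arc of the loop can thus be made to satisfy the criterion if and only if
\begin{equation}
|c|^3>\Omega^2\big(|c|+2\gamma^2\big).
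\label{loop}
\end{equation}
This is stronger than the condition $|c|>\Omega$ for the loop to exist.

The sweep in Fig.~2(a) of Ref.~\cite{ZGC} has $g_{11}=g_{22}=0$, $g_{12}=1.5$, $\Omega=0.3$, $\gamma=1$ and $\delta=0$. Outside the loop $\Delta\ge g_{12}>\Omega+\gamma^2$, so these states are stable by Eq.~(\ref{simple}). On the loop $\Delta<g_{12}$, and $G_0\Lambda-G_1^2=g_{12}(\Delta-g_{12})\sin^2\theta$ is negative. Then $W$ takes negative values, and (i) applies without exception. Stability ends exactly at $k=0$, whereas the edge lies at $|k|\approx0.40$. The sweeps along the upper branch in that work are unstable throughout, by (iii).

Confinement removes the lower-branch instability. For $g_{11}=g_{22}$ and $c<0$, we have $W\ge-|c|$ and hence $f\le2\gamma^2+|c|-\epsilon$. On a ring shorter than $2\pi/\sqrt{4\gamma^2+2|c|}$, all nonuniform modes therefore have real frequencies up to the loop edge.

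The criterion also moves the known stability boundary when there is no loop. For equal $g_{ij}$, the inverse effective mass vanishes at $\Delta=2\gamma^2\sin^2\theta$. At this point we put $\alpha=\pi/2+\eta$ in Eq.~(\ref{C}). The left side is $\Delta+O(\eta^2)$, and the right side is $\Delta(1+4\eta\cot\theta-2|\eta|)+O(\eta^2)$. The inequality fails if $|\cot\theta|>1/2$, that is, if
\begin{equation}
\Omega<2(4/5)^{3/2}\gamma^2\approx1.43\,\gamma^2 .
\end{equation}
By continuity it also fails for adjacent states with positive mass and compressibility. In this range of $\Omega$, the unstable region is strictly larger than the negative-mass region of Ref.~\cite{Ozawa}, at every interaction strength.

We turn to the quench. The sign change of $\Omega$ studied in Ref.~\cite{ZGC} is equivalent to $\Phi\to\sigma_z\Phi$. For $|c|<\Omega$ and $b=0$, it maps the lower state onto the upper state, which is a nondegenerate maximum of $h$. For small $b$, conservation of $h$ keeps the oscillation near that state at all times. Statement (iii) and Eq.~(\ref{cone}) then give exponential growth at any rate below that of the upper state, once $b$ is small enough. In this regime the nonlinear dispersion directly controls the stability of the Zitterbewegung.

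Oscillations of large amplitude require Floquet theory. Resonance tongues have been found numerically, at selected parameters, for Rabi oscillations~\cite{Chen} and for quenched spin-orbit-coupled BECs~\cite{Faraday}. We prove two general statements.

(iv) Let all $g_{ij}$ equal $g>0$, and let $\omega_0=\sqrt{b^2+\Omega^2}$. Every nonstationary uniform solution has an exponentially growing mode in every interval $0<q_1<q<q_2$ such that
\begin{equation}
\begin{gathered}
q_1^2(q_1-\gamma)\ge\gamma|b|,\\
(q_2-\gamma)^2-(q_1-\gamma)^2>2\omega_0 .
\end{gathered}
\label{window}
\end{equation}

(v) Among all values of $\gamma,b,\Omega,g_{ij}$ and $\Phi(0)$ for which $\bm s(t)$ is periodic and not constant, those with an exponentially growing mode form an open dense set.

For a perturbation $U(t)e^{iq(x-kt)}+V^*(t)e^{-iq(x-kt)}$ of $\Phi(t)$, the linearized equations are
\begin{align}
i\dot U&=(H+\epsilon+p\sigma_z)U+N\Phi,\nonumber\\
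-i\dot V&=(H+\epsilon-p\sigma_z)V+N\Phi^*,
\label{Floquet}
\end{align}
where $N$ is diagonal with entries $\sum_jg_{ij}(\Phi_j^*U_j+\Phi_jV_j)$. They have the form $i\tau\dot X=\mathcal HX$, with $\mathcal H$ Hermitian and $\tau={\rm diag}(1,1,-1,-1)$. A Floquet solution is $X=e^{-i\xi t}Y(t)$ with $Y$ periodic.

The main step adapts Ince's argument against coexisting solutions of the Mathieu equation~\cite{Ince}. We claim that, for equal coefficients $g\ne0$, two independent Floquet solutions of period $2\pi/\omega_0$ can share a real exponent only if
\begin{equation}
\xi+\gamma b/q\in\omega_0\mathbb Z .
\label{Ince}
\end{equation}
Let $e_\pm$ be real eigenvectors of $H$ with eigenvalues $\pm\omega_0/2$. After shifting the time and the phase, $\Phi=a_+e_+e^{-i\omega_0t/2}+a_-e_-e^{i\omega_0t/2}$ with $a_\pm>0$. Here $N=gn$, where $n=\Phi^\dagger U+\Phi^\top V$. We expand in $e^{-i\xi_mt}$ with $\xi_m=\xi+m\omega_0$, using integer indices for $U,V$ and half-integer indices for $n$. This gives
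\begin{align}
A_mU_m&=g(a_+e_+n_{m-1/2}+a_-e_-n_{m+1/2}),\nonumber\\
B_mV_m&=g(a_+e_+n_{m+1/2}+a_-e_-n_{m-1/2}),\label{chain}\\
n_{m+1/2}&=a_+e_+^\top(U_{m+1}+V_m)+a_-e_-^\top(U_m+V_{m+1}),\nonumber
\end{align}
where $A_m=\xi_m-\epsilon-H-p\sigma_z$ and $B_m=-\xi_m-\epsilon-H+p\sigma_z$. In the basis $e_\pm$, with a suitable sign of $e_-$, their off-diagonal entries are $-\tilde p$ and $\tilde p$, where $\tilde p=p\Omega/\omega_0\ne0$. Their determinants satisfy
\begin{equation}
\det B_m-\det A_m=2q^2(\xi_m+\gamma b/q).
\label{dets}
\end{equation}

For large $m$ both matrices are invertible. Eliminating $U$ and $V$ leaves a symmetric three-term recurrence, in which $n_{m-1/2}$ and $n_{m+1/2}$ are coupled by
\begin{equation*}
J_m=ga_+a_-\tilde p\Big(\frac1{\det A_m}-\frac1{\det B_m}\Big)\ne0 .
\end{equation*}
For two solutions, the Wronskian $J_m(n_{m+1/2}n'_{m-1/2}-n_{m-1/2}n'_{m+1/2})$ is constant at large $m$ and tends to zero. It therefore vanishes, and a nontrivial combination of the solutions has $U_m=V_m=0$ for all large $m$.

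Let $m$ be the last index at which this combination is nonzero. Equations~(\ref{chain}) at $m+1$ give $n_{m+1/2}=0$, and hence $e_-^\top U_m=a_+\zeta$ and $e_+^\top V_m=-a_-\zeta$ for some $\zeta$. If $\zeta=0$, the relations $e_-^\top A_mU_m=0$ and $e_+^\top B_mV_m=0$ force $U_m=V_m=0$, so $\zeta\ne0$. Multiplying the first two of Eqs.~(\ref{chain}) by the adjugate matrices gives $\zeta\det A_m=g\tilde p\,n_{m-1/2}=\zeta\det B_m$. Equation~(\ref{dets}) now proves Eq.~(\ref{Ince}).

To obtain (iv), we use the monotonicity of Floquet exponents familiar from Krein's theory~\cite{Krein}. Suppose that all exponents are real on $(q_1,q_2)$. Their local Puiseux expansions then contain no fractional powers, by Rellich's argument~\cite{Kato}, so they form four analytic branches $\xi(q)$. Along each branch a nonzero $Y$ can locally be chosen analytic in $q$. Differentiating $\tau(\xi+i\partial_t)Y=\mathcal HY$ gives
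\begin{equation}
\xi'\langle Y^\dagger\tau Y\rangle=\langle Y^\dagger(\partial_q\mathcal H)Y\rangle\ge(q-\gamma)\langle Y^\dagger Y\rangle,
\end{equation}
where the brackets denote period averages. Thus $|\xi'|\ge q-\gamma$, and $\xi'$ has the sign of $\langle Y^\dagger\tau Y\rangle$.

Since ${\rm tr}(\tau\mathcal H)=0$, the sum of the exponents is constant. Some branch $\xi_+$ therefore increases and some branch $\xi_-$ decreases. By Eq.~(\ref{window}), their difference passes through two consecutive multiples of $\omega_0$. At both points the two solutions have opposite signs of $\langle Y^\dagger\tau Y\rangle$, so they are independent and Eq.~(\ref{Ince}) applies. The first of Eqs.~(\ref{window}) ensures that $\xi_++\gamma b/q$ strictly increases and $\xi_-+\gamma b/q$ strictly decreases. Each must then change by at least $\omega_0$ between the two points, although their difference changes by only $\omega_0$. This contradiction proves (iv).

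For (v), openness follows from the continuity of the Floquet multipliers. We obtain density by analytic continuation from equal coefficients. As independent parameters we use $\gamma$, $g_{11}$, $g_{22}$ and the orbit data $\lambda=(b,\Omega,c,\Phi(0))$. The period $T$ and the phase $\chi$ in $\Phi(T)=e^{-i\chi}\Phi(0)$ depend analytically on $\lambda$.

Every periodic orbit can be deformed through periodic orbits to one with $c=0$. Indeed, Eqs.~(\ref{band}) and (\ref{Lambda}) show that the states with $\Delta\Lambda\le0$ form at most one interval of $\theta$, on which $b$ is strictly monotonic. At most one such state exists for each $b$. One of the two discs bounded by the orbit on the Bloch sphere therefore contains only nondegenerate extrema of $h$, and by the index theorem exactly one. We shrink the orbit toward it and then let $c\to0$ at fixed $\theta$ and $\Delta$, which preserves $\Delta\Lambda>0$.

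Define $\vartheta_j=\int_0^T(H_{jj}+g_{jj}|\Phi_j|^2)dt-\chi$ and $d=\vartheta_1-\vartheta_2$. Along the deformation we hold $d$ at its initial value $d_0$ by adjusting $g_{11}$, while $g_{22}$ remains free. The coefficients may become negative in this auxiliary step. For equal coefficients $d=T(b+g\langle s_z\rangle)$. By ending at an orbit with $\langle s_z\rangle\ne0$ and $bT\ne d_0$, we can thus arrive at equal coefficients $g\ne0$. Let $\mathcal R$ be a thin, bounded, simply connected neighborhood of this path in the variables $(\lambda,g_{11},g_{22})$.

Let $\mathcal M$ be the propagator of Eq.~(\ref{Floquet}) over one period, multiplied by $e^{i\chi\tau}$. It preserves $X^\dagger\tau X$, and its eigenvalues are the Floquet multipliers. As $p$ and $\epsilon-p$ tend to infinity, all off-diagonal couplings oscillate rapidly in the interaction picture. One integration by parts gives, uniformly on $\mathcal R$,
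\begin{multline}
\mathcal M={\rm diag}\big(e^{-i(\psi+\varphi)},e^{i(\psi-\varphi+d)},\\
e^{-i(\psi-\varphi)},e^{i(\psi+\varphi-d)}\big)+o(1),
\label{asym}
\end{multline}
where $\varphi=\epsilon T+\vartheta_1$ and $\psi=pT$. This remains true when $\varphi$ has a bounded imaginary part. We fix $\psi_0$ with $e^{-i\psi_0}\ne-1$ and $e^{2i\psi_0}\ne e^{\pm id_0}$. We then set $\psi=2\pi l+\psi_0$ and $\varphi=2\pi j+\phi$, where $\phi$ is small and $j,l$ are large integers. Since $\gamma^2=p^2/2\epsilon\simeq\pi l^2/(jT)$, these integers can be chosen to approach any prescribed $\gamma$ at the start of the path.

Exactly two multipliers $z_1,z_2$ lie near $e^{-i\psi_0}$. The analytic function $\mathcal D=(z_1-z_2)^2/(z_1z_2)$ equals $-4\sin^2\phi+o(1)$. By Cauchy's estimates it has a unique nondegenerate maximum at small real $\phi$, and the maximal value $\mathcal D_{\max}$ is analytic on $\mathcal R$. On the invariant plane of $z_1$ and $z_2$, the form $X^\dagger\tau X$ is indefinite, so in a continuous normalized basis $\mathcal M$ acts as a phase times
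\begin{equation*}
\begin{pmatrix}\zeta_1&\zeta_2\\ \zeta_2^*&\zeta_1^*\end{pmatrix},\qquad|\zeta_1|^2-|\zeta_2|^2=1,
\end{equation*}
with $\zeta_1=e^{-i\phi}+o(1)$. In particular $\mathcal D=4({\rm Re}\,\zeta_1)^2-4$ is real, and $\mathcal D>0$ means exponential growth. At some small $\phi$, $\zeta_1$ is real, and there $\mathcal D=4|\zeta_2|^2$. Hence $\mathcal D_{\max}\ge0$ throughout $\mathcal R$.

At the endpoint with equal coefficients, $\mathcal D_{\max}=0$ would give two independent solutions with a common multiplier near $e^{-i\psi_0}$. But there $\chi=\pi$, and Eq.~(\ref{Ince}) allows only the multiplier $-e^{i\gamma bT/q}$, which tends to $-1$. Thus $\mathcal D_{\max}$ is not identically zero. Being analytic and nonnegative, it is positive on a dense subset of $\mathcal R$, which proves (v).

Statements (iv) and (v) give no lower bound on the growth rates, which can be very small at large $q$. They are therefore compatible with the observation of the Zitterbewegung over a finite time~\cite{Qu}. Our analysis does not describe the saturation of the instabilities, and it leaves undecided the single exceptional value of $\gamma$ in (i).

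In conclusion, we have obtained the stability boundary of the nonlinear dispersion of a spin-orbit-coupled BEC for arbitrary repulsive interactions. Under a weak force, an extended condensate loses stability before it reaches a loop edge. A stable arc of a lower-branch loop can be obtained by satisfying Eq.~(\ref{loop}) and increasing the spin-independent repulsion. After a quench, the uniform oscillation is generically unstable, and it is always unstable for spin-independent interactions, although these drop out of the two-level model.

\end{document}
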